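\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\UM}{\widetilde{M}}
\newcommand{\CM}{\widehat{M}}
\newcommand{\mingen}{\mu_{DTC}}
\newcommand{\minrel}{\rho_{DTC}}
\newcommand{\mcl}{\mu_{cl}}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{Sharp bounds from the Novikov fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57R70; Secondary 57R19, 20F65}

\begin{abstract}
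Let $u$ be a non zero real $1$-cohomology class on a closed $n$-manifold. For $n\geq5$, we prove that the least number of index $1$ critical points of a closed Morse $1$-form in $u$ equals the least number of clean generators of the Novikov fundamental group of the universal cover. This number can be arbitrarily large while the group has a single generator in the sense of Barraud, Gadbled, Golovko and L\^e.

For $n\geq 6$, we characterize in terms of presentations the numbers of critical points of index $1$ and $2$ that occur together.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $M$ be a closed connected smooth $n$-manifold with fundamental group $G$ and universal cover $\UM$. Let $u\in H^1(M,\R)=\mathrm{Hom}(G,\R)$ be a non zero class, rational or not. If $\alpha$ is a closed Morse $1$-form in $u$, we write $c_i(\alpha)$ for its number of critical points of index $i$.

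Barraud, Gadbled, Golovko and L\^e \cite{BGGL} attach a Novikov fundamental group $\pi_1(\CM,u)$ to each integration cover $\CM$, that is, each connected regular cover on which $u$ vanishes. Their main theorem gives the inequalities
\begin{equation}\label{eq:BGGL}
c_1(\alpha)\geq\mingen(\pi_1(\CM,u)),\qquad c_2(\alpha)\geq\minrel(\pi_1(\CM,u)),
\end{equation}
where $\mingen$ and $\minrel$ count generators and relations up to deck transformations and completion (DTC). They also remark that the first one persists if only \emph{clean} generators are allowed. These are, roughly, the elements given by a single path from $-\infty$ to $-\infty$.

Our purpose is to replace \eqref{eq:BGGL} by exact statements. Let $\mcl$ be the least number of clean elements that generate $\pi_1(\UM,u)$ up to DTC.

\begin{theorem}\label{thm:one}
The number $\mcl=\mcl(G,u)$ depends only on $(G,u)$, and it is at least $\mingen(\pi_1(\CM,u))$ for every integration cover $\CM$. Moreover:
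\begin{enumerate}
\item every Morse form $\alpha\in u$ satisfies $c_1(\alpha)-c_0(\alpha)\geq\mcl(G,u)$;
\item if $n\geq5$, there is a Morse form $\alpha\in u$ with
$$c_0(\alpha)=c_n(\alpha)=0,\qquad c_1(\alpha)=\mcl(G,u),\qquad c_{n-1}(\alpha)=\mcl(G,-u).$$
\end{enumerate}
\end{theorem}

One might hope that $\mingen$ is itself sharp for a suitable cover. It is not, and the error is unbounded.

\begin{theorem}\label{thm:gap}
For every $k$ there are a finitely presented group $G$ and an epimorphism $u:G\to\Z$ such that $\mcl(G,u)\geq k$, whereas $\mingen(\pi_1(\CM,u))\leq1$ for every closed manifold with fundamental group $G$ and every integration cover.
\end{theorem}

In index $2$ the Novikov fundamental group forgets too much to give a sharp bound (Remark \ref{rk:forget}). We use instead \emph{Novikov presentations}, defined in Section \ref{sec:pres}. They are finite presentations of $G$ in which generators and relators that can be rewritten at a lower level are not counted. The type of such a presentation is the pair formed by the numbers of generators and relators that are counted.

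\begin{theorem}\label{thm:two}
\begin{enumerate}
\item If $\alpha\in u$ is a Morse form, then $(M,u)$ has a Novikov presentation of type $(c_1(\alpha)-c_0(\alpha),c_2(\alpha))$.
\item If $n\geq6$ and $(M,u)$ has a Novikov presentation of type $(m,q)$, then there is a Morse form $\alpha\in u$ with $c_0(\alpha)=0$, $c_1(\alpha)=m$ and $c_2(\alpha)=q$.
\end{enumerate}
\end{theorem}

Thus for $n\geq 6$ the minimum of $c_2$ is the least $q$ in a Novikov presentation, and it is a homotopy invariant of $(M,u)$. We also obtain the best constraint on $(c_1,c_2)$ that depends on $(G,u)$ alone.

\begin{corollary}\label{cor:group}
Let $n\geq6$. The pair $(G,u)$ has a Novikov presentation of type $(m,q)$ if and only if some closed $n$-manifold with fundamental group $G$ carries a Morse form in $u$ with $(c_0,c_1,c_2)=(0,m,q)$.
\end{corollary}

The examples studied in \cite{BGGL} are connected sums with a torus. The next equality is expected there, and the bound $\mingen\geq2$ is proved when $\pi_1(V)$ is not cyclic. The rank of a group is its least number of generators.

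\begin{theorem}\label{thm:sum}
Let $M=\T^n\sharp V$, $n\geq4$, let $u$ be the class of the first coordinate of the torus, and let $\CM$ be the minimal integration cover. Then
$$\mingen(\pi_1(\CM,u))=\mcl(G,u)=\rk\pi_1(V).$$
\end{theorem}

\begin{remark}
Theorem \ref{thm:one}(2) is false for $n=3$, and Theorem \ref{thm:two}(2) is false for $n=5$. We do not know whether $\min c_1=\mcl$ always holds for $n=4$. We prove that it does after connected sum with enough copies of $\Sp^2\times\Sp^2$. See Section \ref{sec:low}.
\end{remark}

The case $\mcl=0$ of Theorem \ref{thm:one} is due to Latour \cite{Latour}; see also Sch\"utz \cite{Schuetz}. In dimension at least $5$, index $1$ critical points can be removed exactly when $u$, with the appropriate sign, lies in the invariant of Bieri, Neumann and Strebel \cite{BNS}. The realization results of \cite{Latour,Schuetz} in higher indices assume stronger connectivity conditions on $\pm u$. No such condition is needed here.

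The closest quantitative result is that of Cooper and Tillmann \cite{CT}. They minimize $c_1$ over \emph{all} manifolds with fundamental group $G$, and for \emph{rational} $u$ they express this minimum, the tropical rank, through HNN splittings of $G$. Theorem \ref{thm:one} identifies the tropical rank of every real class, and shows that each manifold of dimension at least $5$ attains it.

Several ideas are borrowed. The rewriting conditions are modelled on the criteria of \cite{BNS} and of Renz \cite{Renz}. The matchings of Section \ref{sec:match} are a smooth version of Forman's combinatorial Novikov theory \cite{Forman}, and cutting along a fibre is used as in Farber and Ranicki \cite{FR}. Acylindrical accessibility was applied to ranks of cyclic covers by DeBlois, Friedl and Vidussi \cite{DFV}.

Section 2 translates clean generation into a condition on $(G,u)$. Section 3 contains the Morse theory and proves Theorems \ref{thm:one} and \ref{thm:two}. Section 4 treats the examples.

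\section{Generators and relations}

\subsection{The Novikov fundamental group}

Fix a base point $o\in\UM$ and a primitive $f:\UM\to\R$ of a Morse form in $u$, with $f(o)=0$. Thus $f(gx)=f(x)+u(g)$. Put $\UM^{\leq h}=\{f\leq h\}$. Following \cite{BGGL}, let
$$\Pi_h=\pi_1(\UM/\UM^{\leq h}),\qquad \Pi=\pi_1(\UM,u)=\varprojlim_{h\to-\infty}\Pi_h .$$
It is enough to consider regular values $h$. The group $G$ acts on $\Pi$. A subset \emph{generates $\Pi$ up to DTC} if the subgroup generated by its translates has the same image as $\Pi$ in every $\Pi_h$. The same definitions apply to any integration cover.

A path $\gamma:\R\to\UM$ along which $f\to-\infty$ at both ends defines an element of $\Pi$. An element is \emph{clean} if it is defined by such a path whose wells have bounded depth: between two times where $f\circ\gamma$ takes the same value, it drops below that value by at most a constant.

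Choose $t\in G$ with $u(t)<0$, and let $\delta$ be the ray from $o$ that lifts the infinite iteration of a loop representing $t$. For $g,g'\in G$, let $[g,g']\in\Pi$ be the class of a path that comes up along $g\delta$, runs from $go$ to $g'o$, and goes down along $g'\delta$. It is well defined because $\UM$ is simply connected. It is clean because $f$ is linear along $\delta$ up to a bounded error. We have
\begin{equation}\label{eq:rules}
[g,g'][g',g'']=[g,g''],\qquad a\cdot[g,g']=[ag,ag'],\qquad [g,gt]=1 .
\end{equation}
For fixed $s\in G$ and $h$, the element $[g,gs]$ is trivial in $\Pi_h$ once $u(g)$ is sufficiently negative.

Fix a connected, relatively compact open set $D\ni o$ whose translates cover $\UM$, and a constant $K$ such that $|f|\leq K$ on $D$ and $f\leq K$ on $\delta$.

\begin{lemma}\label{lem:brackets}
The elements $[g,g']$ generate the image of $\Pi$ in each $\Pi_h$. For every integration cover, $\mingen(\pi_1(\CM,u))\leq\mingen(\Pi)\leq\mcl$.
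\end{lemma}

\begin{proof}
An element of this image comes from $\Pi_{h'}$ with $h'\leq h-2K$, where it is a product of paths with endpoints in $\UM^{\leq h'}$. If an endpoint lies in $gD$, then $gD\cup g\delta\subset\UM^{\leq h}$. Hence each of these paths equals some $[g,g']$ in $\Pi_h$.

Paths in $\CM$ lift to $\UM$, so the same argument shows that $\Pi$ and $\pi_1(\CM,u)$ have the same image in $\pi_1(\CM/\CM^{\leq h})$. Generating sets up to DTC therefore project to generating sets up to DTC.
\end{proof}

\subsection{Novikov presentations}\label{sec:pres}

Generators and relators are indexed families, so repetitions are allowed. The \emph{level} of an occurrence of a letter $s$ in a word is $u(w')$ if the word is $w'sw''$, and $u(w's^{-1})$ if it is $w's^{-1}w''$. It is the value of $u$ at the origin of the corresponding edge of the Cayley graph.

\begin{definition}
A descending system of size $m$ for $(G,u)$ is a finite generating family $\{t\}\sqcup X\sqcup S$ of $G$ with $u(t)<0$ and $\sharp X=m$, together with weights $\lambda:S\to\R$ and words $(w_s)_{s\in S}$ in these generators, such that $w_s$ represents $s$ and
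\begin{equation}\label{eq:N1}
\text{level}+\lambda(s')<\lambda(s)\quad\text{for every occurrence in $w_s$ of a letter }s'\in S.
\end{equation}
\end{definition}

\begin{definition}
A Novikov presentation of $(G,u)$ of type $(m,q)$ consists of a descending system of size $m$, a finite presentation
$$G=\langle\, t,X,S\mid (w_ss^{-1})_{s\in S},\,R,\,Q\,\rangle\quad\text{with }\sharp R=q,$$
weights $\lambda:Q\to\R$, and for each $r\in Q$ an identity in the free group
\begin{equation}\label{eq:N2}
r=\prod_j v_jr_j^{\pm1}v_j^{-1},
\end{equation}
where the $r_j$ are relators, and $u(v_j)+\lambda(r_j)<\lambda(r)$ whenever $r_j\in Q$.

Let $P$ be the presentation complex. The quotient of the two sides of \eqref{eq:N2}, read in $\pi_2(P,P^1)$, is an element $\sigma_r\in\pi_2(P)$. A Novikov presentation of $(M,u)$ includes in addition a map $\varphi:P\to M$ that induces the identity of $G$, is onto on $\pi_2$, and kills every $\sigma_r$.
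\end{definition}

Geometrically, we give the height $u(g)+\lambda(e)$ to the lift based at $g$ of a cell $e\in S\sqcup Q$. Each such cell can then be traded for lower cells of the same kind and cells outside $S\sqcup Q$.

\subsection{Clean generators}

\begin{proposition}\label{prop:clean}
The number $\mcl$ is the least size of a descending system for $(G,u)$. In particular it depends only on $(G,u)$.
\end{proposition}

\begin{proof}
Take a descending system, and use its element $t$ to define the $[g,g']$. By \eqref{eq:rules}, each $[g,g']$ is a product of translates of the $[1,x]^{\pm1}$, $x\in X$, and $[1,s]^{\pm1}$, $s\in S$. Substituting $w_s$ for $s$ replaces a factor of the second kind by factors of the first kind, and factors of the second kind whose heights are lower by at least some fixed $\varepsilon>0$. After finitely many rounds, all factors of the second kind are trivial in $\Pi_h$. By Lemma \ref{lem:brackets}, the clean elements $[1,x]$ generate $\Pi$ up to DTC.

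Conversely, suppose that the paths $\gamma_1,\dots,\gamma_m$ generate $\Pi$ up to DTC. The set $S=\{s\in G: D\cap sD\neq\emptyset\}$ is finite and generates $G$. Fix a regular value $h<-K$. Covering a path by translates of $D$, we see that:

\smallskip
$(*)$ \emph{if a path in $\UM^{\leq h}$ joins $gD$ to $g'D$, then $g$ and $g'$ are joined in the Cayley graph of $S$ through vertices where $u<0$.}
\smallskip

Call two components of $\UM^{\leq h}$ adjacent if they contain the two tails of some translate $g\gamma_i$. Let $\Omega$ be the set of components reached by chains of adjacencies from the one containing the tail of $\delta$. Consider the morphism
$$\Pi_h\to H_1(\UM,\UM^{\leq h})\xrightarrow{\partial}H_0(\UM^{\leq h})\to\Z,$$
where the last arrow adds the coefficients of the components in $\Omega$. It kills every $g\gamma_i$, hence it kills $[1,s]$. So for each $s\in S$ there is a chain of adjacencies from the tail of $\delta$ to the tail of $s\delta$. Fix one.

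Only finitely many translates $g\gamma_i$ occur in these chains. Choose $T$ so large that all of them lie in $\UM^{\leq h}$ outside the time interval $(-T,T)$. Choose $a_i,b_i\in G$ with $\gamma_i(-T)\in a_iD$ and $\gamma_i(T)\in b_iD$, and let $x_i=a_i^{-1}b_i$. In the chain for $s$, replace each $g\gamma_i$ by the edge from $ga_i$ to $gb_i$, which is labelled $x_i$, and apply $(*)$ inside the components. For large $j$ this gives a word
$$w_s=t^j\,v_0\,x_{i_1}^{\pm1}\,v_1\cdots x_{i_l}^{\pm1}\,v_l\,t^{-j}$$
representing $s$, where the $v_i$ are words in $S$ whose letters all occur in $w_s$ at negative levels. With $\lambda=0$, this is a descending system of size $m$.
\end{proof}

\section{Morse theoretic interpretation}

\subsection{Descending matchings}\label{sec:match}

We first reduce questions on closed forms to questions on real valued functions. Pseudo-gradients are descending. Let $F:M\to\R$ be a Morse function with a Morse--Smale pseudo-gradient $\xi$.

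\begin{definition}
A matching is a set of trajectories of $\xi$, each joining critical points of consecutive indices, no two of which share an endpoint. It is $u$-descending if there is a real function $\lambda$ on the lifts of these trajectories to $\UM$, with $\lambda(g\ell)=\lambda(\ell)+u(g)$, such that the following holds. If the lower ends of $\ell$ and $\ell'$ have the same index, and a trajectory other than $\ell$ runs from the upper end of $\ell$ to the lower end of $\ell'$, then $\lambda(\ell')<\lambda(\ell)$.
\end{definition}

\begin{proposition}\label{prop:match}
For integers $c_0,\dots,c_n$, the following are equivalent:
\begin{enumerate}
\item[(a)] some Morse form in $u$ has $c_i$ critical points of index $i$ for all $i$;
\item[(b)] some pair $(F,\xi)$ has a $u$-descending matching that leaves $c_i$ critical points of index $i$ unmatched for all $i$.
\end{enumerate}
\end{proposition}

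We use two classical local modifications of a Morse function $f$ with a pseudo-gradient, in the form given in \cite[Lemma 2 and Theorem]{Laud}.

\emph{Lowering.} Suppose that $W^u(p)\cap\{f\geq a\}$ is a compact disc with boundary in $\{f=a\}$. Then $f(p)$ can be brought arbitrarily close to $a$, keeping the pseudo-gradient, by changing $f$ in any given neighbourhood of that disc.

\emph{Cancellation.} Suppose that $W^u(p)$ and $W^s(q)$ meet transversely along a single trajectory, and that all other trajectories from $p$ cross the level $f(q)-\varepsilon$. Let $U$ be a neighbourhood of the closure of $W^u(p)\cap\{f\geq f(q)-\varepsilon\}$ containing no other critical point. Then $f$ can be changed inside $U$ so as to have no critical point there.

\begin{proof}[Proof that \textup{(b)} implies \textup{(a)}]
Let $L$ be large. Define target values on the critical points in $\UM$ as follows. Put $c(p)=2kL+f(p)$ if $p$ is unmatched of index $k$, where $f$ is any primitive of $u$. If $\ell$ is a matched trajectory from $p$ to a point $q$ of index $k$, put
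$$c(q)=(2k+1)L+\lambda(\ell),\qquad c(p)=c(q)+1 .$$
Along a trajectory the coefficient of $L$ drops, except when it goes from an upper end of index $k+1$ to a lower end of index $k$. That case is covered by the descending condition. Trajectories have bounded length, so they join only finitely many $G$-orbits of pairs. Hence, for large $L$:
\begin{enumerate}
\item[(i)] $c$ decreases strictly along every trajectory;
\item[(ii)] if $\ell$ is matched and runs from $p$ to $q$, every other trajectory from $p$ ends at a point $q'$ with $c(q')<c(q)$.
\end{enumerate}
Both conditions survive small equivariant changes of $c$.

Take a closed form $\alpha_0\in u$ vanishing near the critical points of $F$. For large $L'$, the form $\alpha_0+L'dF$ has the same critical points as $F$ and has $\xi$ as a pseudo-gradient. From now on let $f$ be a primitive of this form that exceeds $c$ at all critical points.

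We lower the critical values to approximately their targets, one orbit at a time, by increasing index. When the turn of $p$ comes, all trajectories from $p$ end below $c(p)$ by (i). So $W^u(p)\cap\{f\geq c(p)\}$ is a compact disc. It projects injectively to $M$, hence has a neighbourhood disjoint from its translates, and the lowering can be done equivariantly.

By (ii), each matched pair $(p,q)$ now satisfies the hypothesis for cancellation. For small $\varepsilon$, the closure of $W^u(p)\cap\{f\geq f(q)-\varepsilon\}$ is a compact subset of $W^u(p)\cup W^u(q)$. These compact sets embed in $M$, with disjoint images for distinct orbits of pairs. All pairs can therefore be cancelled at once and equivariantly. The differential of the resulting function descends to the required form.
\end{proof}

\begin{proof}[Proof that \textup{(a)} implies \textup{(b)}]
Let $\xi_0$ be a pseudo-gradient of the form $\alpha$, and $f$ a primitive of $\alpha$. Add to $\alpha$ a small closed form, vanishing near its critical points, so that the class becomes rational. After rescaling we get a Morse map $\theta:M\to\R/\Z$ with the same critical points and indices, for which $\xi_0$ is still a pseudo-gradient. We may assume that $Y=\theta^{-1}(0)$ is regular, and that $\xi_0=-\partial_\tau$ on a collar $Y\times[-\eta_0,\eta_0]$, where $\tau=\theta$. There is $\kappa>0$ such that $\int\alpha\leq-\kappa$ on every flow segment from $\tau=-\eta_0/2$ to $\tau=-\eta_0$.

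The manifold $Y$ has a Morse function $\psi$ with a Morse--Smale pseudo-gradient $\zeta$ whose trajectories have arbitrarily small diameter. Indeed, the handles associated to a fine triangulation are small, and a trajectory visits at most $n$ of them. Choose $\zeta$ and $\eta<\eta_0/4$ so that $|\int\alpha|<\kappa/4$ on every path in $C=Y\times[-2\eta,2\eta]$ that projects into the closure of an orbit of $\zeta$.

Outside $C$, let $F=\theta\in(2\eta,1-2\eta)$ and $\xi=\xi_0$. On $C$, let
$$F=\phi(\tau)+\varepsilon b(\tau)\psi(y),\qquad \xi=-\phi'(\tau)\partial_\tau+b(\tau)\zeta .$$
Here $\phi(\tau)=1+\tau$ near $-2\eta$ and $\phi(\tau)=\tau$ near $2\eta$. The only critical points of $\phi$ are a non degenerate maximum at $-\eta$ and a non degenerate minimum at $\eta$. The function $b\geq0$ is $1$ near $[-\eta,\eta]$ and $0$ near $\pm2\eta$.

For small $\varepsilon>0$, $F$ is a Morse function with pseudo-gradient $\xi$. Its critical points are those of $\alpha$, and the points $y^{\pm}=(y,\pm\eta)$ for $y$ critical for $\psi$. If $y$ has index $k$, then $y^+$ has index $k$, $y^-$ has index $k+1$, and a vertical trajectory $\ell_y$ runs from $y^-$ to $y^+$. Stable and unstable manifolds are transverse along the trajectories contained in $Y\times[-\eta,\eta]$. All other trajectories meet $M\setminus C$, so a small perturbation outside $C$ makes $\xi$ Morse--Smale.

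The $\ell_y$ form a matching. For a lift $\ell$, let $\lambda(\ell)$ be the value of $f$ at its lower end. Suppose that $y$ and $z$ have the same index. A trajectory from $y^-$ to $z^+$ other than $\ell_y$ cannot stay in $C$, since $\zeta$ is Morse--Smale. It leaves $C$ through $\tau=-2\eta$, returns through $\tau=2\eta$, and then stays in $C$. The integral of $\alpha$ along $\ell_y^{-1}$ followed by this trajectory is at most $3\kappa/4-\kappa<0$, up to the small perturbation. Hence the matching is $u$-descending.
\end{proof}

We now pass freely between pairs $(F,\xi)$ and handle decompositions. Trajectories between consecutive indices correspond to intersection points of attaching spheres with belt spheres. We write $M^k$ for the union of the handles of index at most $k$. A circle in $\partial M^1$ \emph{spells} a word if its successive intersections with the belt spheres give exactly that word, without any reduction.

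\subsection{From forms to presentations}

\begin{proof}[Proof of Theorem \ref{thm:two}(1)]
Apply Proposition \ref{prop:match} to $\alpha$, and let $P$ be the $2$-complex formed by the cores of the handles of $M^2$. The map $P\to M$ is bijective on $\pi_1$ and onto on $\pi_2$. Let $S$ be the set of edges matched with $2$-cells, and $Q$ the set of $2$-cells matched with $3$-handles. Their lifts inherit heights from $\lambda$.

The boundary of a $2$-cell has one letter for each trajectory to a point of index $1$. Likewise the attaching sphere of a $3$-handle gives an identity among $2$-cells, with one factor for each trajectory to a point of index $2$, and this sphere is trivial in $M$. Solving for the matched letter or factor gives \eqref{eq:N1} and \eqref{eq:N2}. What remains is to reduce $P$ to a complex with one vertex.

For a matched vertex $v$, orient its edge $e_v$ away from $v$ and call it an arrow. Every cycle of arrows has $u<0$. This is the only property of the arrows that we retain.

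\emph{Step 1: removing the unmatched vertices.} Let $v$ be unmatched, with a lift $\tilde v$. For a vertex $z$ of $\widetilde P$, put $\beta(z)=u(g)$ if the arrows lead from $z$ to $g\tilde v$, and $\beta(z)=-\infty$ if they lead to no lift of $v$.

We claim that some lifted unmatched edge has endpoints $z,z'$ with $\beta(z)>\beta(z')$. If not, consider the edges with exactly one endpoint in $\{\beta=0\}$. They all lie over $S$. There is at least one because $u\neq0$, and their heights are bounded below. The $2$-cell matched with such an edge has another such edge in its boundary, and that one is lower by a fixed amount. This is a contradiction.

Now work in $P$. Reverse the arrows from $z$ to $v$, and make the edge just found an arrow from $z$ to $z'$. A new cycle appears only if $\beta(z')$ is finite, and then $u$ takes the value $\beta(z')-\beta(z)<0$ on it. We have used up one unmatched vertex and one unmatched edge. After $c_0(\alpha)$ such moves every vertex has an arrow, and $c_1(\alpha)-c_0(\alpha)$ edges are unmatched.

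\emph{Step 2: merging the cycles.} Each component of the graph of arrows now contains exactly one cycle. Suppose there are several. Let $\tau$ be a cycle, based at $v$, and let $p$ be an edge path from $v$ to another component. Add a new edge $e'$ and a $2$-cell with boundary $\tau^jpe'^{-1}$. This is an elementary expansion, so the map to $M$ extends with the same properties.

Make $e'$ the arrow of $v$. Put the former arrow $e$ of $v$ in $S$, matched with the new cell through its first occurrence. Give $e$ a weight so low that \eqref{eq:N1} still holds for the older elements of $S$. The later occurrences of $e$ in $\tau^j$ are lower than the first since $u(\tau)<0$. For large $j$, so are all the $S$-letters of $p$. Thus \eqref{eq:N1} holds for $e$, and there is one cycle fewer.

\emph{Step 3.} When one cycle is left, let $t$ be one of its edges. The other arrows form a maximal tree. Collapse it, and let $X$ and $R$ be the unmatched edges and $2$-cells. Then $u(t)<0$, and we have a Novikov presentation of $(M,u)$ of the required type.
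\end{proof}

With Proposition \ref{prop:clean} and Lemma \ref{lem:brackets}, this proves all of Theorem \ref{thm:one} except (2).

\subsection{Realizing generators}

\begin{lemma}\label{lem:handles}
Let $W$ be a compact connected manifold of dimension $n\geq5$, possibly with boundary, with a handle decomposition having a single $0$-handle.
\begin{enumerate}
\item Let $w$ be a word in the $1$-handles, and let $d\in\pi_2(W,W^1)$ have boundary $w$. Without changing $W$ or $W^1$, one can introduce a $2$-handle that represents $d$ and whose attaching circle spells $w$, together with a $3$-handle.
\item By moves that create only handles of index $1$, $2$ and $3$, one can make the $1$-handles represent exactly any given finite generating family of $\pi_1(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Create a cancelling pair of indices $2$ and $3$. The old $2$-handles generate $\pi_2(W,W^1)$ under the action of $\pi_1(W^1)=\pi_1(\partial W^1)$. Sliding the new $2$-handle over them, we make it represent $d$. Its attaching circle is then homotopic in $\partial W^1$ to one that spells $w$. As $\dim\partial W^1\geq4$, a generic homotopy is an isotopy and misses the other attaching circles.

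(2) For each desired generator, create a cancelling pair of indices $1$ and $2$, and slide the new $1$-handle until it represents that generator. Each old $1$-handle $a$ equals in $\pi_1(W)$ a word $w$ in the new ones. By (1), introduce a $2$-handle spelling $wa^{-1}$, and cancel it against $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}(2)]
By Proposition \ref{prop:clean}, choose descending systems for $u$ and $-u$ of sizes $\mcl(G,u)$ and $\mcl(G,-u)$. Start from a decomposition of $M$ with one $0$-handle and one $n$-handle. By Lemma \ref{lem:handles}, we may assume that the $1$-handles are the generators $t,X,S$ of the first system, and that for each $s\in S$ some $2$-handle $h_s$ spells $w_ss^{-1}$.

Let $H$ be the union of $M^1$ and the $h_s$, and let $W$ be the closure of its complement. The spine of $H$ has codimension at least $3$, so $\pi_1(W)=G$. The remaining handles, turned upside down, decompose $W$ with one $0$-handle and with indices at most $n-2$. Apply Lemma \ref{lem:handles} to $W$ and the second system in the same way. As $3\leq n-2$, the indices remain at most $n-2$. Turning $W$ back therefore adds no handle of index $0$ or $1$ to $H$.

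Match the handle $t$ with the $0$-handle through its initial end. Match $h_s$ with $s$ through the last letter of $w_ss^{-1}$. These pairs are $u$-descending, by $u(t)<0$ and \eqref{eq:N1}. Match the dual handles likewise, using the second system. Reversing the flow and the sign of $\lambda$ turns a $(-u)$-descending matching into a $u$-descending one. The lower ends of the four kinds of pairs have the distinct indices $0,1,n-2,n-1$, so together they form a $u$-descending matching.

It leaves no unmatched point of index $0$ or $n$, exactly $\mcl(G,u)$ of index $1$, and exactly $\mcl(G,-u)$ of index $n-1$. Proposition \ref{prop:match} gives the form.
\end{proof}

\subsection{Realizing relations}

\begin{proof}[Proof of Theorem \ref{thm:two}(2)]
Let $\varphi:P\to M$ be the given Novikov presentation. By Lemma \ref{lem:handles}, make the $1$-handles represent its generators, and homotope $\varphi$ so that it maps $P^1$ onto the spine of $M^1$. For each relator, introduce a $2$-handle that spells it and represents the image under $\varphi$ of its cell. Let $H$ be the union of $M^1$ and these new handles. Then $H\simeq P$, and the inclusion $H\subset M$ corresponds to $\varphi$. So $(M,H)$ is $2$-connected.

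Let $W$ be the closure of $M\setminus H$. By general position, $\partial H$, $H$ and $W$ all have fundamental group $G$. By excision in $\UM$ and the Hurewicz theorem, $(W,\partial H)$ is $2$-connected. Wall \cite[Theorem 3]{Wall} shows that an $n$-dimensional cobordism which is $k$-connected relative to its lower boundary, with $k\leq n-4$, has a decomposition without handles of index $\leq k$. Hence we may assume that $M^2=H$.

Next we represent each $\sigma_r$, $r\in Q$, by a sphere $\Sigma_r\subset\partial H$. Take disjoint parallel copies in $\partial H$ of the cores of the $2$-handles, one for the left side of \eqref{eq:N2} and one for each factor on the right. The fundamental group of $\partial H\cap\partial M^1$ is free on the generators. So \eqref{eq:N2} provides a map of a sphere with holes into $\partial H\cap\partial M^1$ that completes these discs to a sphere. As $\dim\partial H\geq5$, we may take the $\Sigma_r$ embedded and disjoint. They meet the belt spheres of the $2$-handles only at the centres of the discs. In $\UM$, these points lie on the lifts of the $2$-handles prescribed by \eqref{eq:N2}.

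Since $n\geq6$, we have $\pi_2(\partial H)=\pi_2(H)$. The kernel of $\pi_2(H)\to\pi_2(M)$ contains the $\sigma_r$, and is generated over $\Z[G]$ by the attaching spheres of the $3$-handles. For each $r\in Q$, create a cancelling pair of indices $3$ and $4$. Slide the new $3$-handle $h_r$ over the old ones until its attaching sphere is homotopic to $\Sigma_r$.

Consider a generic homotopy from the union of these attaching spheres to the union of the $\Sigma_r$. If $n\geq7$ it is an isotopy. If $n=6$ it is an isotopy apart from finitely many crossings. Each crossing can be avoided at the price of tubing one sheet, along an arc, to a small meridian $2$-sphere of the other. In a $5$-manifold, moving arcs generically miss each other and the moving spheres, so the tubes can be carried through the rest of the homotopy. At the end we push the arcs off the belt spheres, which have codimension $2$, and take the tubes thin. In both cases, after an ambient isotopy of $\partial H$, the attaching sphere of $h_r$ meets the belt spheres exactly as $\Sigma_r$ does, also in $\UM$.

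Match $t$ with the $0$-handle and $w_ss^{-1}$ with $s$ as before. Match $h_r$ with $r$ through the left side of \eqref{eq:N2}. This matching is $u$-descending by the definition of a Novikov presentation. The unmatched handles of index at most $2$ are those of $X$ and $R$, and Proposition \ref{prop:match} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:group}]
One direction follows from Theorem \ref{thm:two}(1). For the other, attach $3$-cells to $P$ along the $\sigma_r$ to get a complex $P'$. Embed a homotopy equivalent $3$-dimensional polyhedron in $\R^{n+1}$, and let $M$ be the boundary of a smooth regular neighbourhood. The map $M\to P'$ is $3$-connected. Hence the inclusion $P\subset P'$ lifts up to homotopy to a Novikov presentation of $(M,u)$, and Theorem \ref{thm:two}(2) applies.
\end{proof}

\section{Examples}

Our lower bounds for $c_1$ come from cyclic covers.

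\begin{lemma}\label{lem:cyclic}
Suppose that $u(G)=\Z$, and let $M_d$ be the cover with group $G_d=u^{-1}(d\Z)$. For each Morse form $\alpha\in u$ there is a constant $C$ such that every $M_d$ has a handle decomposition with at most $d\,c_1(\alpha)+C$ handles of index $1$. In particular $\rk G_d\leq d\,c_1(\alpha)+C$.
\end{lemma}

\begin{proof}
Write $\alpha=d\theta$ with $\theta:M\to\R/\Z$. Fix a regular fibre $Y$ and a Morse function $\psi$ on it. Carry out the construction of $F$ from Proposition \ref{prop:match} in $M_d$, along a single copy of $Y$. It adds two critical points for each critical point of $\psi$.
\end{proof}

\subsection{One generator and many critical points}

We prove Theorem \ref{thm:gap}. Let $N$ be the fundamental group of a closed hyperbolic $3$-manifold fibred over the circle, and $u:N\to\Z$ the associated epimorphism. Its kernel $N_0$ is a surface group.

A subgroup $A\subset N$ is malnormal if $A\cap gAg^{-1}=1$ for all $g\notin A$. By \cite[Theorem C]{Kap}, every non elementary subgroup of a torsion free hyperbolic group contains a free group of rank $2$ that is malnormal in the whole group. A free group of rank $2$ has malnormal subgroups of every finite rank. So, with $p=8k$, we can choose a free group $A\subset N_0$, malnormal in $N$, with basis
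$$z_i\ \ (1\leq i\leq p),\qquad z_{il}\ \ (1\leq l\leq i\leq p).$$
Define
\begin{equation}\label{eq:G}
G=\big\langle N,e_1,\dots,e_p\ \big|\ e_i^{-1}z_le_i=z_{il}\ \ (l<i),\quad e_i^{-1}z_ie_i^{2}=z_{ii}\big\rangle,
\end{equation}
and extend $u$ by $u(e_i)=0$. Let $M$ be any closed manifold with fundamental group $G$.

\begin{proposition}\label{prop:onegen}
The group $\Pi$ is generated up to DTC by one element.
\end{proposition}

\begin{proof}
Take $t\in N$ with $u(t)=-1$. For $y\in N_0$ we have $[1,y]=[t^j,yt^j]$, and $t^{-j}yt^j$ is a word in a fixed finite generating set of $N_0$. So $[1,y]$ is a product of translates of finitely many fixed elements by deck transformations $g$ with $u(g)=-j$. Letting $j\to\infty$ gives $[1,y]=1$. Therefore $[g,g']$ depends only on the cosets $gN$ and $g'N$.

Put $a_i=[1,e_i]$. By \eqref{eq:rules} and Lemma \ref{lem:brackets}, the $a_i$ generate $\Pi$ up to DTC. The relations \eqref{eq:G} give $z_l^{-1}e_iN=e_iN$ for $l<i$, and $z_i^{-1}e_iN=e_i^2N$. Hence
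$$z_l^{-1}\cdot a_i=a_i\quad(l<i),\qquad z_i^{-1}\cdot a_i=[1,e_i^2]=a_i\,(e_i\cdot a_i).$$
For $x_i=a_pa_{p-1}\cdots a_i$ we obtain
$$z_i^{-1}\cdot x_i=x_i\,(e_i\cdot a_i).$$
A $G$-invariant subgroup that contains $x_i$ thus contains $a_i$, and then $x_{i+1}=x_ia_i^{-1}$. By induction, $x_1$ generates $\Pi$ up to DTC.
\end{proof}

\begin{proposition}\label{prop:rank}
For every $d\geq1$ we have $\rk G_d\geq dk$.
\end{proposition}

\begin{proof}
We use the following theorem of Weidmann \cite{Weid}. Let a finitely generated, non cyclic, freely indecomposable group $\Gamma$ act minimally on a simplicial tree, so that no non trivial element fixes a segment of length greater than $\kappa$. Then there are at most $1+2\kappa(\rk\Gamma-1)$ orbits of vertices.

\emph{The tree.} Let $J_i$ be the free group on $z_1,\dots,z_i,e_i$, and put
$$C_i=\langle z_1,\dots,z_i\rangle,\qquad E_i=\langle C_i,z_{i1},\dots,z_{ii}\rangle\subset A.$$
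The relations \eqref{eq:G} define a morphism $E_i\to J_i$. It is the map on fundamental groups given by the following labelled graph, with vertices $0,1,2$ and base point $0$. There are loops $z_1,\dots,z_i$ at $0$, loops $z_1,\dots,z_{i-1}$ at $1$, an edge $1\to2$ labelled $z_i$, and edges $2\to1$ and $1\to0$ labelled $e_i$. This graph immerses in the rose, so the morphism is injective, and its image does not contain $e_i$.

Thus $G$ is the fundamental group of a star of groups, with centre $N$, leaves $J_i$, and edge groups $E_i\neq J_i$. The subgroup $G_d$ acts on the Bass--Serre tree. The quotient is a star with centre $N\cap G_d$ and $dp$ leaves, which are conjugates of the $J_i$. Edge groups are proper subgroups of the vertex groups, so the action is minimal.

\emph{Fixed segments have length at most $4$.} Suppose that $g\in E_i$ is non trivial and fixes a second edge $yE_j$ at the vertex $N$. Then $g\in E_i\cap yE_jy^{-1}$, so $y\in A$ by malnormality. The groups $E_i$ and $E_j$ are generated by subsets of a basis of $A$. It follows that $y\in E_iE_j$, and that $g$ is conjugate in $E_i$ to an element of $E_i\cap E_j$. The two edges are distinct, so $j\neq i$ and $E_i\cap E_j\subset C_i$.

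A segment of length $5$ contains one of length $4$ centred at a vertex of leaf type. Suppose $g\neq1$ fixes it. After conjugation, the centre is $J_i$ and the middle edges are $E_i$ and $bE_i$, with $b\in J_i\setminus E_i$. Applying the previous paragraph on both sides, we find $a,a'\in E_i$ with
$$g\in aC_ia^{-1}\cap ba'C_i(ba')^{-1}.$$
The free factor $C_i$ is malnormal in $J_i$. Hence $a^{-1}ba'\in C_i$ and $b\in E_i$, a contradiction.

\emph{The group $G_d$ is freely indecomposable.} In a free splitting of $G_d$, the one-ended group $N\cap G_d$ lies, after conjugation, in a factor $B$. By the Kurosh theorem, $B\cap J_i$ is a free factor of $J_i$. It contains $E_i$, so it strictly contains the corank one free factor $C_i$. Therefore it equals $J_i$. The same argument applies to all $dp$ leaves, so $B=G_d$.

Weidmann's theorem now gives $1+dp\leq1+8(\rk G_d-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
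By Lemma \ref{lem:cyclic} and Proposition \ref{prop:rank}, every Morse form in $u$ has $c_1\geq k$. Taking $M$ of dimension $5$, Theorem \ref{thm:one} gives $\mcl(G,u)\geq k$. The bound on $\mingen$ follows from Proposition \ref{prop:onegen} and Lemma \ref{lem:brackets}.
\end{proof}

\begin{remark}\label{rk:forget}
The first paragraph of the proof of Proposition \ref{prop:onegen} shows that $\Pi$ is trivial whenever $u(G)=\Z$ and $\ker u$ is finitely generated. Then $\minrel=0$ for every cover. This applies to the product of two free groups of rank $k$, with $u=1$ on all generators. Its second Novikov Betti number is $(k-1)^2$, so $c_2\geq(k-1)^2$ on every manifold with this group. Hence the second bound in \eqref{eq:BGGL} is not optimal, even among those that depend only on $(G,u)$.
\end{remark}

\subsection{Connected sums with a torus}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
Let $r=\rk\pi_1(V)$. We have $G=\Z^n*\pi_1(V)$. Take a basis $\{t\}\sqcup S$ of $\Z^n$ with $u(t)=-1$, the words $w_s=tst^{-1}$, and $r$ generators of $\pi_1(V)$ for $X$. This is a descending system, so $\mingen(\pi_1(\CM,u))\leq\mcl\leq r$.

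By \cite[Section 5.2]{BGGL}, $\pi_1(\CM,u)$ is the projective limit of the free products $B_h=V_h*V_{h+1}*\cdots$, $h\in\Z$, where each $V_j$ is a copy of $\pi_1(V)$. The deck group is generated by the shift $\tau$, which sends $V_j$ to $V_{j+1}$.

Suppose that $g_1,\dots,g_m$ generate up to DTC. Let $\Gamma_d\subset B_0$ be the subgroup generated by the images of the $\tau^jg_i$ with $j\leq d$. These images are trivial for $j$ sufficiently negative, so $\rk\Gamma_d\leq md+C$ for $d\geq0$ and some constant $C$.

For large $d$, the group $\Gamma_d$ contains $V_0$. The Kurosh theorem then gives $\Gamma_d=V_0*\Gamma'$. The projection $B_0\to B_1$ followed by $\tau^{-1}$ kills $V_0$ and maps $\Gamma_d$ onto $\Gamma_{d-1}$. By Grushko's theorem,
$$\rk\Gamma_d=r+\rk\Gamma'\geq r+\rk\Gamma_{d-1}$$
for all large $d$. Comparing growth rates gives $m\geq r$.
\end{proof}

\subsection{Low dimensions}\label{sec:low}

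\begin{proposition}
There is a closed $3$-manifold with a class $u$ such that $\mcl(G,u)\leq2$, while $c_1(\alpha)\geq3$ for every Morse form $\alpha\in u$.
\end{proposition}

\begin{proof}
Boileau and Zieschang \cite{BZ} found a closed orientable $3$-manifold $V$ of Heegaard genus $3$ with $\rk\pi_1(V)=2$. Let $M=(\Sp^1\times\Sp^2)\sharp V$, with $u$ dual to $\Sp^2$. There is a descending system of size $2$ with $S$ empty. The cover $M_d$ is the connected sum of $\Sp^1\times\Sp^2$ and $d$ copies of $V$. Heegaard genus is additive \cite{Haken}, so $M_d$ needs at least $3d+1$ handles of index $1$. Apply Lemma \ref{lem:cyclic}.
\end{proof}

In particular, the minimum of $c_1$ on a $3$-manifold can exceed the tropical rank of its group. This answers a question in the introduction of \cite{CT}.

\begin{proposition}
If $n=4$, then for all large $j$ the manifold $M\sharp\,j(\Sp^2\times\Sp^2)$ has a Morse form in $u$ with $c_0=0$ and $c_1=\mcl(G,u)$.
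\end{proposition}

\begin{proof}
We only need the part of the proof of Theorem \ref{thm:one}(2) that concerns the first descending system. There the dimension was used only to produce $2$-handles spelling finitely many words that are trivial in $G$. For $n=4$, take a circle in $\partial M^1$ that spells such a word and misses the attaching circles. Surgery on it adds a $2$-handle along the circle and another along its meridian. The circle is null-homotopic in $M$, so for a suitable framing the result is $M\sharp(\Sp^2\times\Sp^2)$; see \cite[Chapter 5]{GS}. Further summands add only $2$-handles.
\end{proof}

The last example adapts the familiar use of four dimensional smoothing obstructions against fibrations of $5$-manifolds; compare \cite{Wein}.

\begin{proposition}
There is a closed $5$-manifold with a class $u$ such that $(M,u)$ has a Novikov presentation of type $(0,0)$, while $c_2(\alpha)>0$ for every Morse form $\alpha\in u$.
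\end{proposition}

\begin{proof}
Let $V$ be the closed simply connected topological $4$-manifold with intersection form $E_8\oplus E_8$ \cite{Freedman}. Its Kirby--Siebenmann invariant vanishes, so $M=V\times\Sp^1$ has a smooth structure \cite{KS}. Let $u$ generate $H^1(M,\Z)$. Take the single generator $t$, and let $Q$ consist of sixteen empty relators whose cells map to a basis of $\pi_2(M)$. As $t$ acts trivially on $\pi_2(M)$, the identities $r=trt^{-1}$ make this a Novikov presentation of type $(0,0)$.

Suppose that $c_2(\alpha)=0$. Let $Y$ be a regular level of a primitive on $\UM=V\times\R$, and let $M_+$ be the region above it. Then $Y$ is a closed oriented smooth $4$-manifold, and $Y\to V$ has degree $\pm1$. So, for a suitable orientation, the intersection lattice of $Y$ is an orthogonal sum $E_8\oplus E_8\oplus\Lambda$, where $\Lambda$ is unimodular and maps to zero in $H_2(\UM)$.

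The manifold $\UM$ is obtained from $M_+$ by attaching a cell of dimension $5-i$ for each critical point of index $i$ below $Y$. There is no $3$-cell, so $H_2(M_+)\to H_2(\UM)$ is injective. Hence $\Lambda$ dies in $M_+$, whose boundary is $Y$, and the intersection form vanishes on $\Lambda$. Therefore $\Lambda=0$.

Some component of $Y$ thus has a non zero, even, definite intersection form. This contradicts Donaldson's theorem \cite{Don} that a definite intersection form of a closed oriented smooth $4$-manifold, with any fundamental group, is diagonalizable over $\Z$.
\end{proof}

\end{document}
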